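\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[1]{\par\smallskip\noindent\emph{(#1)}\ }
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GmS}{\mathbb G_{m,S}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\WCor}{\mathit{WCor}}
\newcommand{\PreW}{\mathit{PreWtr}}
\newcommand{\ShW}{\mathit{ShNisWtr}}
\newcommand{\DWM}{\mathit{DWM}^-_{\mathit{eff}}(k)}
\newcommand{\WM}{\mathit{WM}}
\newcommand{\Nis}{\mathit{Nis}}
\newcommand{\Zw}{\mathbb Z_{\mathit{Wtr}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
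\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of the main theorem\\ on effective Witt-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a perfect field $k$ of characteristic different from $2$, Druzhinin
constructed the category $\DWM$ of effective Witt-motives and proved that
\[ \Hom_{\DWM}(\WM(X),F[i])\simeq H^i_{\Nis}(X,F) \]
for smooth affine $X$ and homotopy invariant sheaves $F$ with Witt-transfers.
We give a short self-contained proof, valid over every field. The central
statement, strict homotopy invariance, is deduced from two explicit
correspondences and the Mayer--Vietoris sequence.
\end{abstract}

\section{Introduction}

The subject of this note is Druzhinin's construction of Witt-motives
\cite{D1}. It follows the method by which Voevodsky obtained his motives from
finite correspondences \cite{V}, but starts from the category $\WCor_k$ of
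Witt-correspondences, as proposed by Panin. Most of the work in such a
construction goes into one statement, strict homotopy invariance. We give a
much shorter proof of that statement, and then complete the construction.

Let $k$ be any field. Write $\ShW$ for the category of Nisnevich sheaves with
Witt-transfers, and $\Zw(X)$ for the sheafification of $\WCor_k(-,X)$. The
category $\DWM$ is the full subcategory of $D^-(\ShW)$ formed by the complexes
with homotopy invariant cohomology sheaves. The motive of a smooth affine
scheme $X$ is the complex
\[ \WM(X)=\Zw(X)(-\times\Delta^\bullet). \]
The main results of \cite{D1} are the following two theorems.

\begin{introthm}\label{A}
The category $\DWM$ is triangulated and contains the complexes $\WM(X)$. It is
equivalent to the localization of $D^-(\ShW)$ at the projections
$X\times\A^1\to X$.
\end{introthm}

\begin{introthm}\label{B}
For smooth affine $X$ and a homotopy invariant sheaf $F$ with Witt-transfers,
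there are isomorphisms, natural in $X$ and $F$,
\[ \Hom_{\DWM}(\WM(X),F[i])\simeq H^i_{\Nis}(X,F). \]
\end{introthm}

They rest on two results about sheafification.

\begin{introthm}\label{C}
If $F$ is a homotopy invariant presheaf with Witt-transfers, then
$H^i_{\Nis}(X,F_{\Nis})\to H^i_{\Nis}(X\times\A^1,F_{\Nis})$ is bijective for
all smooth $X$ and all $i\ge0$.
\end{introthm}

\begin{introthm}\label{D}
If $F$ is a presheaf with Witt-transfers, then $F_{\Nis}$ and the presheaves
$H^i_{\Nis}(-,F_{\Nis})$ carry canonical Witt-transfers. The category $\ShW$
is abelian.
\end{introthm}

We prove all four theorems. The hypotheses of \cite{D1} that $k$ is perfect
and of characteristic different from $2$ are not needed.

The proof of Theorem~\ref{C} in \cite{D1}, and its later version in \cite{D3},
follow Voevodsky's plan. They require injectivity on local schemes (due here to
Chepurkin), the case $i=0$ and the cohomology of the affine line over a field
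\cite{D2}, Zariski excision on a relative affine line, and \'etale excision on
smooth local schemes. Cohomology with support in a smooth divisor is then
expressed through the contraction $F_{-1}$, and perfectness is used to reduce
to smooth supports. The treatments of other kinds of transfers in
\cite{GP}, \cite{DK} and \cite[\S5]{BE} have the same structure. Imperfect
fields are reached after inverting the characteristic in \cite{S,G}. For framed
transfers, Druzhinin's preprint \cite{D5} treats every field integrally, using
\'etale excision and a theory of compactified homotopies over a
one-dimensional base.

Our proof is an induction on $i$, starting from $i=-1$, and uses two formulas.
The first, $t=x+\psi^m(\psi-s)^2$, gives a weak form of excision along the zero
section of $\A^1_S$. Applied to $H^{i-1}$, it shows that a class in
$H^i(\A^1_S)$ is determined by its restriction to $\{x\ne0\}$. The second,
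$(x-t)h(x)^2=s$, allows us to replace $x$ by any monic polynomial $h$. Finally,
the failure of homotopy invariance in degree $i$ is a sheaf, and the statement
about monic polynomials forces this sheaf to vanish. None of the results listed
in the previous paragraph is used. There are no contractions, and the only
general position argument is Nagata's change of variables.

Several ingredients are borrowed. Splitting off the diagonal from a finite
correspondence goes back to \cite{V}, and for quadratic forms to Ojanguren and
Panin \cite{OP}; Theorem~\ref{excision} is a variant of one half of the
excision theorems of \cite{D1}. Lemma~\ref{finite} is the classical argument
for contracting components of a relative curve, cf.\ \cite[\S6.7]{BLR}.
Lemma~\ref{generic} combines Quillen's trick \cite[\S7]{Q} with the gluing
argument of Colliot-Th\'el\`ene and Ojanguren \cite{CO}; see also \cite{CHK}.
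The closest earlier strategy is that of \cite{D5}, which also deals first with
supports that are finite over the base and then proves an injectivity theorem.
What we have not seen elsewhere is the use of the two formulas above and the
resulting form of the induction.

Section~\ref{s:cor} fixes the definitions. Sections~\ref{s:move}
and~\ref{s:exc} treat the two correspondences, and Section~\ref{s:shi} proves
Theorem~\ref{C}. Theorem~\ref{D} is proved in Section~\ref{s:tr}, which depends
only on Section~\ref{s:cor}. Theorems~\ref{A} and~\ref{B} are deduced in
Section~\ref{s:mot}. The last two sections adapt standard arguments of
Voevodsky \cite[Lectures 6, 9, 13, 14]{MVW}.

\section{The category of Witt-correspondences}\label{s:cor}

We recall the definitions of \cite{D1,D2} and describe the correspondences that
will be used. Smooth schemes are separated and of finite type over $k$.

\begin{definition}
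For smooth affine $X$ and $Y$, consider the exact category of
$k[X\times Y]$-modules that are finitely generated and projective over $k[X]$,
with the duality $\Hom_{k[X]}(-,k[X])$. A \emph{quadratic space} is an object
with a symmetric isomorphism to its dual. The group $\WCor(X,Y)$ is the Witt
group of this category, that is, the monoid of isometry classes of quadratic
spaces modulo the metabolic ones \cite{B}. Composition is the tensor product. A
morphism $X\to Y$ is represented by $k[X]$ with the unit form.

A \emph{presheaf with Witt-transfers} is an additive contravariant functor $F$
from the resulting category $\WCor_k$ to abelian groups. These form a category
$\PreW$. We call $F$ \emph{homotopy invariant} if $F(X)\to F(X\times\A^1)$ is
bijective for every $X$.
\end{definition}

The last map is always split injective, so homotopy invariance passes to
quotients. In $\WCor_k$ disjoint union is the direct sum, and the product with
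a fixed smooth affine scheme is an additive functor. If $L\subset L^\perp$ are
admissible subobjects of a quadratic space $P$, then $[P]=[L^\perp/L]$, because
$L^\perp$ is a Lagrangian of $P\perp-(L^\perp/L)$.

\begin{definition}
A \emph{span} from $X$ to $Y$ consists of a finite flat $X$-scheme $\Gamma$, a
morphism $\Gamma\to Y$, and a $k[X]$-linear map
$\lambda\colon k[\Gamma]\to k[X]$ such that the form $(a,b)\mapsto\lambda(ab)$
is nondegenerate. It defines a class in $\WCor(X,Y)$.
\end{definition}

Composition with a morphism $X'\to X$ is base change of the span. A
decomposition $\Gamma=\Gamma_1\sqcup\Gamma_2$ decomposes the class into a sum.
If $\Gamma\to Y$ lands in an affine open subscheme, then the class factors
through that subscheme. If $\Gamma=X=Y$ and both maps are the identity, then
$u=\lambda(1)$ is a unit, and the class $\langle u\rangle$ is an automorphism
of $X$ with inverse $\langle u^{-1}\rangle$.

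\begin{remark}\label{forms}
We have two sources of functionals $\lambda$.

a) Let $k[\Gamma]=k[X][x]/(f)$ with $f$ monic of degree $n$. Then we take for
$\lambda$ the coefficient of $x^{n-1}$. The Gram matrix in the basis
$1,\dots,x^{n-1}$ has ones on the antidiagonal and zeros above it, so it is
invertible.

b) Let $\Phi\colon\Gamma\to X$ be a finite morphism of smooth affine schemes of
the same pure dimension. Then $\Phi$ is flat, and duality for finite morphisms
\cite[Proposition~2.1]{OP} identifies the $k[\Gamma]$-module
$\Hom_{k[X]}(k[\Gamma],k[X])$ with the sections of
$\omega_\Gamma\otimes\Phi^*\omega_X^{-1}$. If this line bundle is trivial, any
generator serves as $\lambda$.
\end{remark}

\begin{remark}\label{nis}
Sheaves, coverings and cohomology refer to the Nisnevich topology. A sheaf on
smooth affine schemes extends uniquely to all smooth schemes, with the same
cohomology, and we always so extend it. An \emph{elementary square} is given by
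a closed subscheme $Z\subset X$ and an \'etale morphism $W\to X$ that is an
isomorphism over $Z$. We use three standard facts \cite[\S3.1]{MV}. Every
elementary square gives a natural Mayer--Vietoris sequence in sheaf cohomology.
A presheaf $N$ with $N(\emptyset)=0$ is a sheaf if and only if
\[ 0\to N(X)\to N(W)\oplus N(X-Z)\to N(W-Z) \]
is exact for all elementary squares. The cohomological dimension of $X$ is at
most $\dim X$.
\end{remark}

\section{A moving lemma on $\A^1_S$}\label{s:move}

In this section we pass from the zero section of the affine line to the zero
set of an arbitrary monic polynomial. Let $S$ be smooth and affine, let
$h\in k[S][x]$ be monic, and put $V=\{h\ne0\}\subset\A^1_S$.

\begin{theorem}\label{monic}
Let $G$ be a presheaf with Witt-transfers such that
\begin{equation}\label{inj}
G(Y\times\A^1)\to G(Y\times\Gm)\ \text{ is injective for all smooth affine }Y.
\end{equation}
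Let $a\in G(\A^1_S)$.
\begin{itemize}
\item[a)] If $a|_V=0$, then $a=0$.
\item[b)] If $a|_V$ belongs to a homotopy invariant subpresheaf with
Witt-transfers $F\subset G$, then $a$ is pulled back from $S$.
\end{itemize}
\end{theorem}

The theorem follows from the existence of a deformation of the identity that
leaves $\{h=0\}$ at once.

\begin{lemma}\label{move}
There is $\Xi\in\WCor(\A^1_S\times\A^1,\A^1_S)$ whose restriction to
$\A^1_S\times0$ is the identity and whose restriction to $\A^1_S\times\Gm$
factors through $V$.
\end{lemma}

\begin{proof}
Let $(t,s)$ be the coordinates on the source and $x$ the coordinate on the
target. Let $\Xi$ be the class of the span that Remark~\ref{forms}a) attaches
to
\[ f=(x-t)\,h(x)^2-s, \]
which is monic in $x$. Where $s$ is invertible, so is $h(x)$ modulo $f$. This
gives the second property.

At $s=0$ the module is $P=k[S][t,x]/((x-t)h^2)$. The orthogonal of an ideal of
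$P$ is its annihilator, so $L=(x-t)hP$ has $L^\perp=hP\supset L$. All
subquotients of this filtration are free over $k[S][t]$. The quotient
$L^\perp/L$ is free on the class of $h$, and $x$ acts on it as $t$. Moreover
$\lambda(h^2)=1$, since $h^2$ is monic of degree $\deg f-1$. Hence
$[P]=[L^\perp/L]$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monic}]
a) The section $\Xi^*a$ vanishes on $\A^1_S\times\Gm$, so it vanishes by
\eqref{inj}. Its restriction to $s=0$ is $a$.

b) Let $e\colon\A^1_S\to S\to\A^1_S$ be the projection followed by the unit
section. The restriction of $\Xi^*a$ to $\A^1_S\times\Gm$ belongs to $F$, so it
is fixed by $(e\times\id)^*$. By \eqref{inj}, so is $\Xi^*a$. At $s=0$ this
says that $a=e^*a$.
\end{proof}

\section{\'Etale excision}\label{s:exc}

Here we prove the case of excision that will give \eqref{inj} for cohomology.
Let $S$ be smooth and affine. A \emph{neighbourhood of zero} is an affine
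scheme $W$ with an \'etale morphism $\pi\colon W\to\A^1_S$ that is an
isomorphism over the zero section. We regard the coordinate $x$ as a function
on $W$, and write $Z=\{x=0\}\simeq S$ and $j\colon W^\circ=W-Z\to W$.

\begin{theorem}\label{excision}
Every neighbourhood of zero contains, as an open subscheme, a neighbourhood of
zero $W$ such that for every homotopy invariant presheaf $G$ with
Witt-transfers
\begin{itemize}
\item[a)] $G(W)\to G(W^\circ)$ is injective;
\item[b)] $G(W)\oplus G(\GmS)\to G(W^\circ)$ is surjective.
\end{itemize}
\end{theorem}

The first lemma provides the neighbourhood, and the second the correspondences.

\begin{lemma}\label{finite}
After replacing $W$ by an affine open subscheme containing $Z$, there is a
finite $S$-morphism $\psi\colon W\to\A^1_S$ that vanishes on $Z$.
\end{lemma}

\begin{proof}
Let $\overline W$ be a projective closure of $W$ over $S$, and let $\cJ$ be the
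ideal sheaf of $\overline W-W$. The section $Z$ is closed in $\overline W$. It
is a Cartier divisor, with equation $x$ on $W$. For $n\ge1$ we have exact
sequences
\[ 0\to\cJ((n-1)Z)\to\cJ(nZ)\to\cO_Z\to0, \]
where the map to $\cO_Z$ is $\theta\mapsto(x^n\theta)|_Z$. Since $Z$ is affine,
the maps $H^1(\overline W,\cJ((n-1)Z))\to H^1(\overline W,\cJ(nZ))$ in coherent
cohomology are surjective. The $k[S]$-module $H^1(\overline W,\cJ)$ is
noetherian, so they are bijective for large $n$. For such $n$ there is a global
section $\theta$ of $\cJ(nZ)$ with $(x^n\theta)|_Z=1$.

The sections $1$ and $\theta$ of $\cO(nZ)$ have no common zero, so
$\psi=1/\theta$ is a proper morphism $\overline W\to\mathbb P^1_S$ vanishing on
$Z$. As $\theta$ vanishes on $\overline W-W$, the preimage of $\A^1_S$ is the
affine open subscheme $\{x^n\theta\ne0\}$ of $W$. A proper morphism of affine
schemes is finite.
\end{proof}

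Fix such $W$ and $\psi$. Put $\gamma=(\pi,\psi)\colon W\to\A^1_S\times\A^1$,
and let $\gamma^\circ\colon W^\circ\to\GmS\times\A^1$ be its restriction.

\begin{lemma}\label{split}
There are a unit $u\in k[W]$ and correspondences
\begin{gather*}
\Theta\in\WCor(\A^1_S\times\A^1,W),\qquad
\Theta^\circ\in\WCor(\GmS\times\A^1,W^\circ),\\
\rho\in\WCor(W,W^\circ)
\end{gather*}
such that $\Theta$ restricts to $j\Theta^\circ$ on $\GmS\times\A^1$, and
\[ \Theta\gamma=\langle u\rangle+j\rho,\qquad
   \Theta^\circ\gamma^\circ=\langle u\rangle+\rho j. \]
\end{lemma}

\begin{proof}
We may assume that $S$ is connected.

\step{Construction of the span}
Since $\psi$ is finite, $x$ satisfies an equation
$x^r+c_1(\psi)x^{r-1}+\dots+c_r(\psi)=0$, where the $c_l$ are polynomials over
$k[S]$. Choose $m\ge1$ with $m\ge\deg c_l$ for all $l$. Put
$\Gamma=W\times\A^1$, with coordinate $s$ on the second factor, and define an
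$S$-morphism
\[ \Phi=(t,s)\colon\Gamma\to\A^1_S\times\A^1,\qquad t=x+\psi^m(\psi-s)^2. \]
Substituting $x=t-\psi^m(\psi-s)^2$ into the equation of $x$ gives an equation
for $\psi$ over $k[S][t,s]$, with leading term $\pm\psi^{r(m+2)}$. Hence $\Phi$
is finite. The canonical bundles of its source and target are both pulled back
from $\omega_S$. By Remark~\ref{forms}b), $\Phi$ and the projection
$\Gamma\to W$ form a span. Let $\Theta$ be its class. The function $t$ vanishes
on $Z\times\A^1$, so over $\{t\ne0\}$ the span lands in $W^\circ$. This defines
$\Theta^\circ$.

\step{Splitting off the diagonal}
The base change of $\Gamma$ along $\gamma$ is the scheme of pairs
$(w,w')\in W\times_SW$ with
\[ x(w)=x(w')+\psi(w')^m\bigl(\psi(w')-\psi(w)\bigr)^2, \]
where $w$ is the source and $w'$ the target. It contains the diagonal. At the
points of $\Gamma$ where $s=\psi$ we have $dt=dx$, so $\Phi$ is \'etale there.
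Thus the diagonal is a section along which the base change is \'etale over $W$,
and so it is an open and closed subscheme. It contributes a summand
$\langle u\rangle$.

Let $R$ be its complement. If a geometric point $(w,w')$ satisfies the equation
and $w'\in Z$, then $x(w)=0$. So $w$ and $w'$ both lie on the section $Z$, and
$w=w'$. Hence $R$ is a span from $W$ to $W^\circ$. Its class $\rho$ satisfies
both identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}]
a) Let $b\in G(W)$ and $j^*b=0$. The section $\Theta^*b$ is pulled back from
$S$ and vanishes on $\GmS\times\A^1$, which has an $S$-point. So $\Theta^*b=0$.
Then $\langle u\rangle^*b=\gamma^*\Theta^*b-\rho^*j^*b=0$, and $b=0$.

b) Let $b\in G(W^\circ)$. The section $(\Theta^\circ)^*b$ is pulled back from
some $c\in G(\GmS)$. Therefore $\langle u\rangle^*b=\pi^*c-j^*\rho^*b$. Since
$\langle u\rangle^*$ is an automorphism of $G(W^\circ)$, the claim follows.
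\end{proof}

\section{Strict homotopy invariance}\label{s:shi}

We now prove Theorem~\ref{C}, using Theorem~\ref{D} for the existence of
transfers on cohomology. We need one lemma, in which transfers play no role.

\begin{lemma}\label{generic}
Let $N$ be a sheaf of abelian groups such that $N(\A^1_S)\to N(\{h\ne0\})$ is
injective for every smooth affine $S$ and every monic $h\in k[S][x]$. Then a
section $a\in N(X)$ that vanishes on a dense open subscheme of a smooth scheme
$X$ is zero.
\end{lemma}

\begin{proof}
It suffices to show that $a$ vanishes on a Nisnevich neighbourhood of a given
point $\xi\in X$. We may assume that $X$ is affine and \'etale over $\A^d$,
with $d\ge1$. The complement of the dense open subscheme has dimension less
than $d$. So $a$ vanishes on $\{h\ne0\}\subset X$ for some nonzero
$h\in k[x_1,\dots,x_d]$, and we may assume $h(\xi)=0$. After Nagata's
substitution $x_l\mapsto x_l+x_d^{n^l}$ ($l<d$, $n\gg0$) and multiplication by
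a scalar, $h$ is monic in $x_d$.

Let $U=\Spec\cO^h_{X,\xi}$ and $C=U\times_{\A^{d-1}}X$. There are an \'etale
morphism $\pi\colon C\to\A^1_U$ and a diagonal section $\delta\colon U\to C$.
Let $c$ be the image under $\delta$ of the closed point. Both $c$ and $\pi(c)$
have residue field $k(\xi)$. The subscheme $\{h=0\}\subset\A^1_U$ is finite
over $U$, so it is a finite disjoint union of henselian local schemes. Let $Z$
be the one with closed point $\pi(c)$. Then $\pi$ has a section over $Z$
passing through $c$, and its image is open and closed in $\{h=0\}\subset C$.
Remove the rest of $\{h=0\}$ from $C$. The resulting open subscheme $W$
contains $c$, hence $\delta(U)$, and $\pi$ maps $\{h=0\}\cap W$ isomorphically
onto $Z$.

These data descend to an affine Nisnevich neighbourhood $S$ of $\xi$. Over $S$,
the morphism $W\to\A^1_S$ and the subscheme $Z$ form an elementary square, and
$a|_W$ vanishes on $W-Z$. So $a|_W$ glues with the zero section on $\A^1_S-Z$
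to give $a'\in N(\A^1_S)$. This section vanishes on $\{h\ne0\}$, so $a'=0$.
Hence $a|_W=0$ and $a|_S=\delta^*(a|_W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $H^i=H^i_{\Nis}(-,F_{\Nis})$. Let $F^0$ be the image of $F$ in $H^0$, and
let $F^i=0$ for $i>0$. For each $i\ge0$, $F^i$ is a homotopy invariant
subpresheaf with Witt-transfers of $H^i$, and every section of $H^i$ belongs
locally to $F^i$. Restriction to the unit section gives a natural splitting
\[ H^i(\A^1_X)=H^i(X)\oplus N^i(X), \]
where $N^i(X)$ is the kernel of this restriction. We show by induction that
$N^i=0$. This is trivial for $i=-1$. Let $i\ge0$ and assume $N^{i-1}=0$.

\step{Step 1: $N^i$ is a sheaf}
The splitting is compatible with the Mayer--Vietoris sequences of an elementary
square and of its product with $\A^1$. So the sequence
\[ 0=N^{i-1}(W-Z)\to N^i(X)\to N^i(W)\oplus N^i(X-Z)\to N^i(W-Z) \]
is exact, and Remark~\ref{nis} applies.

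\step{Step 2: $H^i$ satisfies \eqref{inj}}
Let $S$ be smooth and affine, and let $a\in H^i(\A^1_S)$ vanish on $\GmS$. Then
$a\in N^i(S)$, so by Step~1 we may replace $S$ by a covering.

Choose an affine covering $V\to\A^1_S$ with $a|_V\in F^i(V)$. Its fibre $V_0$
over the zero section is a covering of $S$. After base change to this covering,
$V_0\to S$ has a section, whose image is open and closed. Invert a function on
$V$ that is $1$ on this image and $0$ on the rest of $V_0$. We obtain a
neighbourhood of zero $W$ with $a|_W\in F^i(W)$. Shrink it as in
Theorem~\ref{excision}.

If $i=0$, then Theorem~\ref{excision}a) for $F^0$ gives $a|_W=0$. Since $W$ and
$\GmS$ cover $\A^1_S$, we get $a=0$. If $i>0$, then $a$ vanishes on both $W$
and $\GmS$, so it lies in the image of $\partial$ in the exact sequence
\[ H^{i-1}(W)\oplus H^{i-1}(\GmS)\to H^{i-1}(W^\circ)
   \xrightarrow{\ \partial\ }H^i(\A^1_S). \]
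The presheaf $H^{i-1}$ is homotopy invariant by induction. So $\partial=0$ by
Theorem~\ref{excision}b), and again $a=0$.

\step{Step 3: sections of $N^i$ vanish generically}
Let $X$ be smooth, affine and connected, and let $a\in N^i(X)$. A Nisnevich
covering splits over a dense open subscheme. Hence $a$ belongs to $F^i$ on
$\{h\ne0\}$ for some nonzero $h\in k[X][x]$. Let $S\subset X$ be the open
subscheme where the leading coefficient of $h$ is invertible. By Step~2 and
Theorem~\ref{monic}b), the restriction of $a$ to $\A^1_S$ is pulled back from
$S$. It vanishes on the unit section, so it is zero.

\step{Step 4: $N^i=0$}
For every smooth affine $S$ we have
$N^i(\A^1_S)\subset H^i(\A^1_{S\times\A^1})$. So Theorem~\ref{monic}a), applied
to $H^i$ over the base $S\times\A^1$, shows that the sheaf $N^i$ satisfies the
hypothesis of Lemma~\ref{generic}. By Step~3 and that lemma, $N^i=0$.
\end{proof}

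\section{Preservation of Witt-transfers}\label{s:tr}

This section proves the following more precise form of Theorem~\ref{D}.

\begin{theorem}\label{transfers}
Let $F$ be a presheaf with Witt-transfers.
\begin{itemize}
\item[a)] The sheaf $F_{\Nis}$ has unique Witt-transfers compatible with
$F\to F_{\Nis}$, and $F\mapsto F_{\Nis}$ is left adjoint to the inclusion
$\ShW\subset\PreW$. The category $\ShW$ is a Grothendieck abelian category, in
which exactness is exactness of the underlying sheaves.
\item[b)] For smooth affine $X$ there are natural isomorphisms
\[ \Ext^i_{\ShW}(\Zw(X),F_{\Nis})\simeq H^i_{\Nis}(X,F_{\Nis}). \]
In particular, the right side is a presheaf with Witt-transfers.
\end{itemize}
\end{theorem}

The geometric input is the analogue of \cite[Proposition~6.12]{MVW}. We call a
complex of presheaves \emph{locally exact} if its sheafification is exact, and
a presheaf \emph{locally zero} if its sheafification is zero.

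\begin{lemma}\label{cech}
For a covering $V\to Y$ of smooth affine schemes, the complex
\[ \cdots\to\WCor(-,V\times_YV)\to\WCor(-,V)\to\WCor(-,Y)\to0 \]
is locally exact.
\end{lemma}

\begin{proof}
Let $U$ be the henselization of a smooth scheme at a point. For an affine
$U$-scheme $T$, let $w(T)$ be the Witt group of the category of
$\cO(T)$-modules that are finite and free over $\cO(U)$. Restriction of scalars
makes $w$ a covariant functor. Write $V^n$ for the $n$-th fibre power of $V$
over $Y$, with $V^0=Y$. Quadratic spaces, isometries and Lagrangians are given
by finitely many data, so the stalk of $\WCor(-,V^n)$ at $U$ is
$w(U\times V^n)$.

If a module on $U\times V^n$ is finite over $\cO(U)$, then its annihilator in
$\cO(U\times Y)$ defines a closed subscheme $T\subset U\times Y$ that is finite
over $U$. So the stalk of our complex is the filtered colimit, over all such
$T$, of the complexes $w(T\times_YV^\bullet)$. Each $T$ is a finite disjoint
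union of henselian local schemes, so $T\to Y$ lifts to $V$. The lift gives an
extra degeneracy of the augmented simplicial $U$-scheme $T\times_YV^\bullet$,
and hence a contraction of $w(T\times_YV^\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfers}]
We argue as in Gabriel's theory of localization. Call an injective object $I$
of the Grothendieck category $\PreW$ \emph{local} if it has no nonzero locally
zero subobject. Then $\Hom(-,I)$ is exact and kills locally zero objects, so it
takes locally exact complexes to exact ones. By Lemma~\ref{cech}, the augmented
\v Cech complexes of $I$ are exact. Thus $I$ is a sheaf, and it has no higher
cohomology on smooth affine schemes by Cartan's criterion
\cite[Tag 03F9]{St}.

Every $F$ maps to a local injective with locally zero kernel: divide $F$ by the
sum of its locally zero subobjects and take an injective hull. Repeating this
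with cokernels gives a locally exact complex
\[ 0\to F\to I^0\to I^1\to\cdots \]
in $\PreW$, with all $I^n$ local injectives. So $F_{\Nis}=\ker(I^0\to I^1)$,
and this sheaf has Witt-transfers.

In particular, every $G\in\ShW$ is the kernel of a map of local injectives.
Hence $\Hom(F_{\Nis},G)\to\Hom(F,G)$ is bijective. This is the adjunction, and
it implies the uniqueness of the transfers. Since sheafification is exact, the
rest of a) follows.

The $I^n$ are injective in $\ShW$ and form an acyclic resolution of the sheaf
$F_{\Nis}$. So both sides of b) are the cohomology of $I^\bullet(X)$.
\end{proof}

\section{The category of effective Witt-motives}\label{s:mot}

It remains to deduce Theorems~\ref{A} and~\ref{B}. Both come from a
semi-orthogonal decomposition of $D^-=D^-(\ShW)$.

Let $E(X)$ be the cokernel of the split injection
$\Zw(X)\to\Zw(X\times\A^1)$ given by the zero section. The cone of the
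projection $\Zw(X\times\A^1)\to\Zw(X)$ is $E(X)[1]$. Let $\cE\subset D^-$ be
the smallest thick subcategory that contains all $E(X)$ and is closed under
those direct sums that exist in $D^-$. As usual \cite[Lecture~14]{MVW}, the
localization in Theorem~\ref{A} means the Verdier quotient $D^-/\cE$.

For a bounded above complex $K$ in $\ShW$, let $C_*K$ be the total complex of
$K(-\times\Delta^\bullet)$, where $\Delta^n\simeq\A^n$ is the algebraic
simplex. Thus $\WM(X)=C_*\Zw(X)$.

\begin{theorem}\label{sod}
\leavevmode
\begin{itemize}
\item[a)] $\Hom_{D^-}(E,M)=0$ for all $E\in\cE$ and $M\in\DWM$.
\item[b)] For every $K$, the complex $C_*K$ lies in $\DWM$, and the cone of
$K\to C_*K$ lies in $\cE$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Choose a K-injective resolution $M\to J$ with injective terms
\cite[Tag 079P]{St}. For smooth affine $X$ we have
$\Hom_{D^-}(\Zw(X),M[n])=H^n(J(X))$. The terms of $J$ are acyclic on $X$ by
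Theorem~\ref{transfers}b), and $X$ has finite cohomological dimension. So
$J(X)$ computes the hypercohomology of $M$ \cite[Tag 07K7]{St}, and there is a
convergent spectral sequence
\[ H^p_{\Nis}(X,\mathcal H^qM)\Longrightarrow\Hom_{D^-}(\Zw(X),M[p+q]). \]
By Theorem~\ref{C}, the projection $X\times\A^1\to X$ induces an isomorphism of
these spectral sequences. Hence $\Hom_{D^-}(E(X),M[n])=0$ for all $n$. This
vanishing passes to cones, summands and direct sums, so it holds on $\cE$.

b) The prism decomposition of $\Delta^n\times\A^1$ gives a chain homotopy
between the restrictions $C_*K(X\times\A^1)\to C_*K(X)$ at $0$ and at $1$. So
the cohomology presheaves of $C_*K$ are homotopy invariant
\cite[Lemmas 2.16 and 2.18]{MVW}. By Theorem~\ref{C}, so are their
sheafifications.

For the second claim, note that a bounded above complex with terms in $\cE$
lies in $\cE$, being the telescope of its bounded stupid truncations. The
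constant simplicial object $K$ gives a subcomplex of $C_*K$ quasi-isomorphic to
$K$. The terms of the quotient are finite sums of sheaves
\[ P=K^p(-\times\A^n)/K^p. \]
It suffices to show that $P\in\cE$.

Scalar multiplication on $\A^n$ gives a morphism $P\to P(-\times\A^1)$ whose
restriction at $0$ is zero and whose restriction at $1$ is the identity. Choose
a resolution $Q\to P$ in $\PreW$ by direct sums of representable presheaves.
Let $Q'$ be obtained from $Q$ by applying the functor $X\mapsto X\times\A^1$,
and let $i_0,i_1\colon Q\to Q'$ be the two sections. By Yoneda's lemma, the
composite $Q\to P\to P(-\times\A^1)$ corresponds to a morphism $Q'\to P$. Its
composite with $i_0$ is zero, and its composite with $i_1$ is the
quasi-isomorphism $Q\to P$. So $P$ is a retract in $D^-$ of $(Q'/i_0Q)_{\Nis}$.
The terms of this bounded above complex are direct sums of sheaves $E(X)$.
Hence $P\in\cE$.
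\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{sod}, $\DWM$ contains the complexes $\WM(X)$ and is contained
in the right orthogonal $\cE^\perp$. Conversely, if $M\in\cE^\perp$, then the
cone of $M\to C_*M$ lies in $\cE\cap\cE^\perp=0$, so $M\in\DWM$. Thus
$\DWM=\cE^\perp$ is triangulated. The functor $\cE^\perp\to D^-/\cE$ is fully
faithful, as it is for any Verdier quotient. It is essentially surjective by
Theorem~\ref{sod}b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The cone of $\Zw(X)\to\WM(X)$ lies in $\cE$, and all shifts of $F$ lie in
$\DWM$. So Theorems~\ref{sod}a) and~\ref{transfers}b) give natural isomorphisms
\[ \Hom_{\DWM}(\WM(X),F[i])\simeq\Hom_{D^-}(\Zw(X),F[i])
   \simeq H^i_{\Nis}(X,F). \qedhere \]
\end{proof}

\end{document}
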